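\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}
\title{{\sc Knot and link surgery on $S^2\times S^2$\\ by surgery along circles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tange and Akbulut showed that Fintushel--Stern knot surgery on the double of a cusp neighborhood always gives the standard $S^2\times S^2$.
We give a short proof that uses no handle diagrams.
The manifold is the result of surgery on a null-homotopic circle, and this circle can be moved to absorb a full twist on three strands of the knot.
The same argument gives Tange's classification of the link surgeries.
\end{abstract}

\section{Introduction.}
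\subsection{Knot surgery.}\label{intro}
Let $C$ be the cusp neighborhood and $T\subset C$ a regular fiber.
The fibration identifies a tubular neighborhood $\nu(T)$ with $T^2\times D^2$.
For a knot $K\subset S^3$ put
$$M_K=(S^3-\nu(K))\times S^1,$$
and write $\mu,\lambda,\theta\in H_1(\partial M_K)$ for the meridian, the Seifert longitude and the $S^1$ factor.
The {\it knot surgery} \cite{FS} of a 4-manifold $X\supset C$ is
$$X_K=(X-\nu(T))\cup M_K,$$
where the gluing sends $\lambda$ to $\{\pt\}\times\partial D^2$ and sends $\mu,\theta$ to any basis of $H_1(T^2\times\{\pt\})$.

This operation multiplies the Seiberg--Witten invariant by the Alexander polynomial of $K$, and so it often changes the smooth structure.
For the double $\overline C\cup C\cong S^2\times S^2$ the invariant vanishes, and it says nothing about
$$A_K=\overline C\cup C_K .$$
Akbulut \cite{Ak1,Ak2} identified $A_K$ for the trefoil. The general case is the main theorem of \cite{T}.

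\begin{theorem}[Tange \cite{T}]\label{main}
$A_K\cong S^2\times S^2$ for every knot $K$.
\end{theorem}

\subsection{Link surgery.}
For a link $L=K_1\cup\dots\cup K_n$ put $M_L=(S^3-\nu(L))\times S^1$.
Glue a copy of $(\overline C\cup C)-\nu(T)$ to each boundary component as above, using the meridian $\mu_i$ and the Seifert longitude $\lambda_i$ of the knot $K_i$.
Call the result $A_L$.

\begin{theorem}[Tange \cite{T}]\label{links}
If $\lk(K_i,L-K_i)$ is even for every $i$, then $A_L\cong\#^{2n-1}S^2\times S^2$.
Otherwise $A_L\cong\#^{2n-1}(\mathbb{C}P^2\#\overline{\mathbb{C}P^2})$.
\end{theorem}

\subsection{Earlier proofs and the present one.}
Tange looks in a handle diagram for a fishtail neighborhood associated with each three strand twist of $K$.
He then applies a lemma of Gompf \cite{G} and an unknotting theorem of Ohyama \cite{Oh}.
The shortest earlier argument we know is Akbulut's \cite{Ak4}.
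His handle description of knot surgery and his stabilization theorem \cite{Ak3} give a criterion: the operation is trivial when a suitable loop of $T$ bounds a $0$-framed disk in the complement.
He then finds such a loop in a diagram of the double.
Remark~\ref{gluing} explains how this criterion depends on the gluing map.

We use none of these results.
We show that $A_K\cong\Sigma_K\#S^2\times S^2$ for a simply connected manifold $\Sigma_K$, which we never have to identify.
Thus $A_K$ is the surgery of $\Sigma_K$ along {\it any} circle, and we choose the circle about which $K$ is to be twisted.
No embedded disk has to be found.
The only four-dimensional tool, beyond textbook facts, is Lemma~\ref{exchange}, whose proof is one paragraph.

The splitting and its use are our contribution; the other ingredients have precedents.
The idea of twisting an odd number of strands is Tange's.
Lemma~\ref{exchange} is the round handle argument of Baykur and Sunukjian \cite{BS}, who applied it to crossing changes in non-spin manifolds; see also \cite{B}.
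Its consequence (\ref{shear}) is a relative of Gompf's lemma.
Lemma~\ref{unknot} follows from Ohyama's theorem, but we prove it directly by a band argument of the kind found in \cite{Kap,Kau,Mu}.

The papers \cite{T,Ak4} also treat Scharlemann's manifolds, in which one of the two circle surgeries in (\ref{model}) below is omitted.
Our argument needs both surgeries, and we do not reprove those results.

\section{Surgery along circles.}
\subsection{Definitions and standard facts.}
All manifolds are smooth and oriented, and a spin manifold has a chosen spin structure.
Let $\gamma$ be a circle in the interior of a spin 4-manifold $X$.
For exactly one of its two framings, the spin structure extends over the trace of the surgery along $\gamma$.
We write $X_\gamma$ for the spin manifold given by this surgery, and $X_{\gamma,\delta}$ for the result of two such surgeries, in either order.
Surgery kills $\gamma$ in $\pi_1$.
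Since homotopic circles in a 4-manifold are isotopic, we have the following facts \cite[\S5.2]{GS}.
\begin{itemize}
\item[(a)] $X_\gamma$ depends only on the free homotopy class of the unoriented circle $\gamma$.
\item[(b)] If $X$ is simply connected, then $X_\gamma\cong X\#S^2\times S^2$ for every $\gamma$.
\end{itemize}

Let $N$ be a 4-manifold with a boundary component $T^3$.
For a primitive class $u\in H_1(T^3)$, the {\it filling} $N(u)$ is $N\cup D^2\times T^2$, glued so that $\partial D^2$ represents $u$.
We also regard classes in $H_1(T^3)$ as circles pushed slightly into $N$.

A spin structure on $T^3$ differs from the translation invariant one by a homomorphism
$$\sigma:H_1(T^3)\to\mathbb{Z}/2 .$$
The invariant spin structure on a circle is the one that does not bound.
Hence a spin structure on $N$ extends over $N(u)$ if and only if $\sigma(u)=1$, and the extension is unique.

\subsection{Change of filling.}
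\begin{lemma}\label{exchange}
Let $u,v$ be part of a basis of $H_1(T^3)$.
For suitable framings, surgery on $N(u)$ along $v$ and surgery on $N(v)$ along $u$ give the same manifold.
If $N$ is spin and $\sigma(u)=\sigma(v)=1$, then $N(u)_v\cong N(v)_u$ as spin manifolds.
\end{lemma}

\begin{proof}
Write $T^3=\partial D_1\times\partial D_2\times S^1$, where $D_1,D_2$ are disks with $\partial D_1=u$ and $\partial D_2=v$.
Attach $R=D_1\times D_2\times S^1$ to $N(u)\times[0,1]$ along the filling $D_1\times\partial D_2\times S^1\subset N(u)\times\{1\}$.
This gives a cobordism from $N(u)$ to $N(v)$.
Cutting $S^1$ into two arcs cuts $R$ into a 2-handle attached to $N(u)$ along $v$ and, seen from the other end, a 2-handle attached to $N(v)$ along $u$.
The level between the two handles is the result of both surgeries.
If $\sigma(u)=\sigma(v)=1$, the spin structure extends over $R$, so both framings are the spin ones.
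\end{proof}

We mostly use the following consequence.
If $N$ is spin, $u,w$ are part of a basis, $\sigma(u)=1$ and $\sigma(w)=0$, then
\begin{equation}\label{shear}
N(u)_w\cong N(u+jw)_w\qquad\text{for all }j\in\mathbb{Z}.
\end{equation}
Indeed, (a) and Lemma~\ref{exchange} give $N(u)_w\cong N(u)_{u+w}\cong N(u+w)_u\cong N(u+w)_w$, and we iterate.

\section{Knot surgery on the doubled cusp.}
\subsection{Splitting off $S^2\times S^2$.}\label{splitting}
Give $T^2\times S^2$ the spin structure that is invariant on $T^2$, and put $T=T^2\times\{\pt\}$.

\begin{lemma}\label{double}
For any basis $\alpha,\beta$ of $H_1(T^2)$, represented by circles away from $\nu(T)$, there is a diffeomorphism
$\overline C\cup C\cong(T^2\times S^2)_{\alpha,\beta}$ that is the identity on $\nu(T)$.
\end{lemma}

\begin{proof}
The manifold $C$ is $T^2\times D^2$ with two 2-handles attached along vanishing circles $a,b$ \cite[Ch.~8]{GS}.
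These form a basis of $H_1(T^2)$, and their framings are $-1$ relative to the fiber.
Since $\sigma(a)=\sigma(b)=0$, the spin structure would not extend over handles with the fiber framing, so it does extend over these.
In the double, each handle and its mirror image form a $D^2\times S^2$.
Thus $\overline C\cup C=(T^2\times S^2)_{a,b}$.
By (a), applied away from $\nu(T)$, we may add either circle to the other or reverse its sign.
These moves connect any two bases.
\end{proof}

Next we choose a spin structure on $M_K$.
Start from the spin structure of $S^3$ times the invariant one on $S^1$.
For any knot $c$, its values on $\partial\nu(c)\times S^1$ are $\sigma(\theta)=0$ and $\sigma(\mu_c)=\sigma(\lambda_c)=1$, because the meridian $\mu_c$ and the longitude $\lambda_c$ bound surfaces.
On $M_K$, change this structure by the class $\lk(\,\cdot\,,K)$ mod $2$.
For any knot $c$ disjoint from $K$ we then have
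\begin{equation}\label{values}
\sigma(\mu)=\sigma(\theta)=0,\qquad \sigma(\lambda)=1,\qquad \sigma(\mu_c)=1,\qquad \sigma(\lambda_c)=1+\lk(c,K).
\end{equation}
Since $\mu$ and $\theta$ generate $H_1(M_K)$, the condition $\sigma(\mu)=\sigma(\theta)=0$ characterizes this spin structure.

Knot surgery on $T^2\times S^2$ along $T$ gives $M_K(\lambda)$, and by (\ref{values}) the spin structures on the two pieces agree.
So Lemma~\ref{double} yields
\begin{equation}\label{model}
A_K\cong M_K(\lambda)_{\mu,\theta}.
\end{equation}
Define
$$\Sigma_K=M_K(\lambda+\theta)_\mu .$$
This manifold is simply connected: killing $\mu$ kills the knot group, and the filling then kills $\theta$.
By (\ref{shear}) with $w=\theta$, and by (b),
\begin{equation}\label{split}
A_K\cong M_K(\lambda+\theta)_{\mu,\theta}=(\Sigma_K)_\theta\cong\Sigma_K\#S^2\times S^2 .
\end{equation}

\subsection{Odd twists.}
Let $c\subset S^3-K$ be an unknot with $\lk(c,K)$ odd.
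Surgery on $c$ with coefficient $\pm1$ gives $S^3$ again.
It turns $K$ into a knot $K'$ by adding a full twist to the strands that pass through $c$.
We call this an {\it odd twist}.
A full twist on three strands is odd, however the strands are oriented.

\begin{proposition}\label{twist}
If $K'$ is obtained from $K$ by an odd twist, then $A_{K'}\cong A_K$.
\end{proposition}

\begin{proof}
Let $N=\Sigma_K-\nu(c)\times S^1$, so that $N(\mu_c)=\Sigma_K$.
By (\ref{values}), $\sigma(\mu_c)=1$ and $\sigma(\lambda_c)=0$.
Hence the spin structure also extends over $N(\mu_c\pm\lambda_c)$.

This filling replaces $M_K$ by $M_{K'}$.
The curves $\mu$ and $\theta$ are unchanged, so $M_{K'}$ receives its chosen spin structure.
The old longitude is $\lambda=\lambda'+j\mu$ for some $j$, where $\lambda'$ is the longitude of $K'$.
By (\ref{shear}) with $w=\mu$,
$$N(\mu_c\pm\lambda_c)=M_{K'}(\lambda'+\theta+j\mu)_\mu\cong\Sigma_{K'} .$$
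Both fillings of $N$ are therefore simply connected.
By (b), and by (\ref{shear}) with $w=\lambda_c$,
$$\Sigma_K\#S^2\times S^2\cong N(\mu_c)_{\lambda_c}\cong N(\mu_c\pm\lambda_c)_{\lambda_c}\cong\Sigma_{K'}\#S^2\times S^2 .$$
Now apply (\ref{split}).
\end{proof}

\subsection{Unknotting by odd twists.}
\begin{lemma}\label{unknot}
Every knot can be unknotted by odd twists.
\end{lemma}

\begin{proof}
A crossing can be changed by a right-handed full twist on its two strands, and also by a left-handed one: read it as a 2-braid either vertically or horizontally.
If one strand is replaced by the two edges of a band, these become three strand twists.
Each passes the band through the other strand and adds to the band a full twist of the same handedness.
(In the 3-braid group, $(s_1s_2)^3\cdot s_2^{-1}s_1^{-1}=s_2s_1\cdot s_2^2$.)
Apply one twist of each kind at the two edges of a second band.
The added twists cancel, so odd twists can pass any band through another band, or through itself.

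The knot bounds a connected non-orientable surface, for example a Seifert surface with a half-twisted band added.
This surface is a boundary sum of M\"obius bands, so it is a disk with bands whose feet do not interlace.
By passing bands through one another we make them unknotted and unlinked.
The boundary is now a connected sum of $(2,k)$ torus knots, where each $k$ is the odd number of half twists in a band.
A full twist in a band is isotopic to a curl, and passing the band through itself at the curl reverses that twist.
This changes $k$ by $\pm4$.
So we can make every $k$ equal to $\pm1$, and then the boundary is the unknot.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
By Proposition~\ref{twist} and Lemma~\ref{unknot}, $A_K\cong A_U$ for the unknot $U$.
We have $M_U(\lambda+\mu)=S^3\times S^1$, and surgery on this along $\theta$ gives $S^4$ for either framing.
By (\ref{model}), (\ref{shear}) and (b),
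$$A_U\cong M_U(\lambda+\mu)_{\theta,\mu}\cong(S^4)_\mu\cong S^2\times S^2 .\eqno\Box$$

\begin{remark}\label{gluing}
Some authors require only that the gluing send $\lambda$ to $\{\pt\}\times\partial D^2$.
Theorem~\ref{main} holds for all such gluings.
Lemma~\ref{double} still gives (\ref{model}), but for a spin structure on $M_K$ in which $\sigma(\mu)$ and $\sigma(\theta)$ may be nonzero.
If both vanish, the proof above applies.
Otherwise $\sigma(v)=1$ for $v=\mu$ or $v=\mu+\theta$, and no twisting is needed (compare \cite{B}):
$$A_K\cong M_K(\lambda)_{v,\theta}\cong M_K(v)_{\lambda,\theta}\cong(S^3\times S^1)_{\theta,\lambda}\cong S^2\times S^2 .$$
Here $M_K(\mu+\theta)\cong M_K(\mu)=S^3\times S^1$ by $(x,z)\mapsto(x,f(x)^{-1}z)$, where $f:S^3-\nu(K)\to S^1$ has degree one on $\mu$.

A primitive curve $w\subset\partial\nu(T)$ can bound a $0$-framed disk in $(\overline C\cup C)-\nu(T)$ only if $\sigma(w)=1$.
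So a combination of $\mu$ and $\theta$ can satisfy the criterion of \cite{Ak4} only in this easier case.
For the gluing of Section~\ref{intro}, $\sigma$ vanishes on all such combinations.
\end{remark}

\section{The case of links.}
\noindent{\bf Proof of Theorem~\ref{links}.}
By Lemma~\ref{double}, $A_L$ is obtained from $M_L(\lambda_1,\dots,\lambda_n)$ by surgery along $\mu_1,\dots,\mu_n$ and along $n$ copies of $\theta$.
As in Section~\ref{splitting}, $M_L$ has a unique spin structure with $\sigma(\theta)=0$ and all $\sigma(\mu_i)=0$, and it satisfies
$$\sigma(\lambda_i)=1+\lk(K_i,L-K_i).$$

{\it Suppose that every $\lk(K_i,L-K_i)$ is even.}
Then all the fillings and surgeries are spin.
The manifold
$$\Sigma_L=M_L(\lambda_1+\theta,\lambda_2,\dots,\lambda_n)_{\mu_1,\dots,\mu_n}$$
is simply connected, and $A_L\cong\Sigma_L\#^nS^2\times S^2$ as in (\ref{split}).
Consider a twist along an unknot $c$ with $\ell=\lk(c,L)$ odd, and put $\ell_i=\lk(c,K_i)$.
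It changes $\lk(K_i,L-K_i)$ by the even number $\pm\ell_i(\ell-\ell_i)$.
It preserves $A_L$ by the proof of Proposition~\ref{twist}, with (\ref{shear}) applied to each $\mu_i$.

Apply the proof of Lemma~\ref{unknot} to a connected non-orientable surface bounded by $L$.
There are now $n-1$ further bands with $k$ even, and each can be reduced to $k=0$ or $k=2$.
A band with $k=2$ would give a component that links the rest of $L$ once, which is excluded.
So we may assume that $L$ is the unlink.
By (\ref{shear}) we may then replace each $\lambda_i$ by $\lambda_i+\mu_i$, and the filled manifold becomes $S^3\times S^1$.
One surgery along $\theta$ gives $S^4$, and each of the other $2n-1$ surgeries adds $S^2\times S^2$.

{\it Suppose that some $\lk(K_i,L-K_i)$ is odd.}
Then $n\ge2$.
Each glued piece is simply connected, and its unique spin structure has $\sigma(\mu_i)=\sigma(\theta)=0$ and $\sigma(\lambda_i)=1$.
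Hence $A_L$ is not spin.

Let $B=\mathbb{C}P^2\#\overline{\mathbb{C}P^2}$ be the twisted $S^2$-bundle over $S^2$.
We use one more standard fact \cite[\S5.2]{GS}.
If $w_2$ is nonzero on $\pi_2$ of a connected 4-manifold, then the two surgeries along any circle are diffeomorphic, because sweeping the circle across a sphere with $w_2\ne0$ exchanges its framings.

Omit one surgery along $\theta$ from the construction of $A_L$.
The resulting manifold $X$ is simply connected, so $A_L$ is the sum of $X$ with an $S^2$-bundle over $S^2$.
If $X$ is spin, this bundle must be $B$; if not, we may take it to be $B$.
Thus $A_L$ is obtained from $M_L(\lambda_1,\dots,\lambda_n)\#B$ by surgery along the $\mu_i$ and along $n-1$ copies of $\theta$.
Because of the summand $B$, the framings no longer matter.
The first part of Lemma~\ref{exchange} therefore lets us exchange each $\lambda_i$ with $\mu_i$.
So $A_L$ is obtained from $(S^3\times S^1)\#B$ by surgery along $2n-1$ circles, one of which is $\theta$.
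That surgery leaves $B$, and each of the other $2n-2$ adds a copy of $B$.
\hfill$\Box$

\end{document}
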